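\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\setlist[enumerate,1]{label=(\arabic*)}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\hC}{\mathrm{h}\mathcal{C}}
\newcommand{\Lmo}{\mathrm{L}_{\mathrm{mo}}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\HP}{HP}
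\DeclareMathOperator{\cone}{cone}

\title[Topological Fukaya categories via a single localization]
{$\Aff^1$-homotopy invariants of topological Fukaya categories
via a single localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dyckerhoff's formula, which identifies a localizing
$\Aff^1$-homotopy invariant of the topological Fukaya category of a framed marked
surface with the relative homology of the surface. All edges of a spine are glued at
once, by one localization sequence. A calculation with $2\times 2$ matrices shows that
the kernel of this sequence is a trivial square-zero extension of finitely many copies
of the ground ring, and an $\Aff^1$-homotopy invariant cannot detect such an extension.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Kontsevich \cite{Kon} suggested that the Fukaya category of a Stein manifold can be
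assembled from local pieces along a Lagrangian spine. For surfaces, Dyckerhoff and
Kapranov \cite{DK18} turned this into a definition, and the $\ZZ$-graded form of their
construction is found in \cite{DK15,LurRot}. Let $k$ be a commutative ring and let
$(S,M)$ be a stable marked surface with a framing of $S\setminus M$. One places a dg
category of type $A_n$ at each vertex of valency $n+1$ of a spine, and glues these
categories along the edges. The result is the \emph{topological Fukaya category}
$F(S,M;k)$. A related approach, with a calculation of the Grothendieck group, is
developed in \cite{HKK}.

We consider functors $H$ from small $k$-linear dg categories to a stable
$\infty$-category $\C$. Such a functor is
\begin{enumerate}
\item \emph{localizing} if it takes Morita equivalences to equivalences and exact
sequences to cofiber sequences,
\item \emph{$\Aff^1$-homotopy invariant} if $H(B)\to H(B[t])$ is an equivalence for
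all $B$, where $B[t]=B\otimes k[t]$.
\end{enumerate}
Homotopy $K$-theory has both properties, and so does periodic cyclic homology over a
field of characteristic $0$. Our purpose is to give a new proof of the main theorem of
\cite{Dyc}.

\begin{thm}[Dyckerhoff]\label{thm:main}
Suppose that $H$ is localizing and $\Aff^1$-homotopy invariant, and put $E=H(k)$. For
every stable marked surface $(S,M)$ and every framing of $S\setminus M$, we have
\[
  H(F(S,M;k))\simeq E(S,M)[-1]
\]
in $\C$, where $E(S,M)=\Sigma^\infty(S/M)\otimes E$ is the relative homology with
coefficients in $E$.
\end{thm}

For instance:

\begin{cor}\label{cor:hp}
Over a field $k$ of characteristic $0$,
\[
  \HP_0(F(S,M;k))\cong \Ho_1(S,M;k),\qquad \HP_1(F(S,M;k))\cong \Ho_2(S,M;k).
\]
\end{cor}

As in \cite{Dyc}, we first show that $H$ commutes with the gluing, and then evaluate
the resulting colimit in $\C$. In \cite{Dyc} the first step is an induction on the
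number of loops. It rests on the analysis of three special pushouts and on a spectral
sequence argument showing that quasi-fully faithful functors are stable under pushout.
The second step there is a delooping theorem for coparacyclic objects.

We proceed as follows. Instead of identifying the object on an edge with its images at
the two ends, we join it to them by arrows. This gives an explicit dg category $T$,
and $F(S,M;k)$ is the quotient of $T$ by the cones of these arrows. Both $T$ and the
category of cones carry a grading by weights $0$ and $1$, and $H$ sees only weight
$0$. This settles the first step for all edges simultaneously. For the second step it
is enough to compare two diagrams in the homotopy category of $\C$, where both are
given by the same integer matrices.

The ideas that we combine have a history. The description of a homotopy colimit as a
localization of a directed gluing appears in \cite[\S A.4]{GPS}; see also \cite{KL}.
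The grading argument is the Swan--Weibel homotopy trick, applied to dg categories in
\cite{Tab12,TV}. The principle that the failure of Mayer--Vietoris is measured by Nil
terms, which vanish in homotopy invariant theories, goes back to Waldhausen \cite{Wal}
and Bartels--L\"uck \cite{BL}. Closest to our argument is the work of Land and Tamme
\cite[Theorem C]{LT}, who show that for pushouts along pure embeddings of ring spectra
the failure is governed by a trivial square-zero extension; see \cite{KK} for mapping
tori. Our Lemma \ref{lem:cones} is an elementary instance of this phenomenon, which
can be checked by hand. None of these results is used below, and neither are the
localization, Mayer--Vietoris or delooping results of \cite{Dyc}. We rely only on the
construction of $F(S,M;k)$, including its independence of the spine, and on basic
Morita theory.

Our reference for $\infty$-categories is \cite{HTT}.

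\section{Framed graphs and state sums}

We recall the combinatorial model of \cite{DK15}, in the form used in \cite{Dyc}.

\subsection{State sums}

Let $\Gamma$ be a finite graph, possibly with external half-edges. We write $\Gamma_0$
for its set of vertices, $\Gamma_1$ for its set of edges, and $I$ for its set of
internal half-edges. Each $h\in I$ is attached to a vertex $v(h)$ and belongs to an
edge $e(h)=\{h,\tau h\}$.

A \emph{$\Gamma$-diagram} $X$ in an $\infty$-category consists of objects $X_y$ for
$y\in\Gamma_0\sqcup\Gamma_1$ and morphisms $X_h\colon X_{e(h)}\to X_{v(h)}$ for
$h\in I$. No two of these arrows are composable. The colimit of $X$, or \emph{state
sum}, is therefore the pushout
\begin{equation}\label{eq:sum}
\begin{tikzcd}
\coprod_{h\in I}\bigl(X_{e(h)}\amalg X_{e(h)}\bigr)
  \arrow[r,"\text{fold}"]\arrow[d,"{(\id,\,X_h)}"']
  & \coprod_{h\in I}X_{e(h)}\arrow[d]\\
\coprod_{e}X_e\amalg\coprod_{v}X_v\arrow[r] & \colim X.
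\end{tikzcd}
\end{equation}

\begin{rem}\label{rem:ho}
In a stable $\infty$-category $\C$, this says that $\colim X$ is the cofiber of the
map $\bigoplus_h X_{e(h)}\to\bigoplus_e X_e\oplus\bigoplus_v X_v$ with components
$(-\id,X_h)$. Hence two $\Gamma$-diagrams which are isomorphic in the homotopy category
$\hC$ have equivalent colimits.
\end{rem}

\subsection{Framed graphs and surfaces}

A \emph{paracyclic set} is a finite nonempty set $J$, presented as the quotient of a
$\ZZ$-torsor $\widetilde J$ by translation through $|J|$. We write $\bar\imath\in J$
for the class of $i\in\widetilde J$. A morphism $J\to J'$ is a monotone map
$f\colon\widetilde J\to\widetilde J'$ with $f(i+|J|)=f(i)+|J'|$.

A \emph{framed graph} is a ribbon graph $\Gamma$ together with a $\Gamma$-diagram of
paracyclic sets
\[
  \delta_h\colon J_{e(h)}\lra J_{v(h)}
\]
which lifts the following diagram of cyclically ordered sets. The set $J_v$ consists of
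the corners between consecutive half-edges at $v$, and $J_e$ consists of the two sides
of $e$. The map $\delta_h$ sends each side of $e(h)$ to the corner next to $h$ on that
side.

The marked surface modelled by $\Gamma$ is obtained as follows. For each vertex take a
polygon $P_v$ with set of corners $J_v$, so that its sides correspond to the half-edges
at $v$. For each edge take an interval $P_e$ with set of endpoints $J_e$. Identify
$P_{e(h)}$ with the side $h$ of $P_{v(h)}$, matching endpoints by $\delta_h$. The
result is $S$, and $M$ is the image of the corners. The pair $(S,M)$ is \emph{stable}
if $M$ meets all components of $S$ and of $\partial S$, and no component is a sphere
with a single marked point. Every framed stable marked surface is modelled by a framed
graph.

Collapsing the corners, we see that $S/M$ is the pushout of
\[
  \bigvee_v P_v/J_v\longleftarrow\bigvee_{h\in I}P_{e(h)}/J_{e(h)}
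  \lra\bigvee_e P_e/J_e .
\]
The left map is the inclusion of a subcomplex, so this is a homotopy pushout. Thus, in
the $\infty$-category of pointed spaces,
\begin{equation}\label{eq:surface}
  S/M\simeq\colim_y\,(P_y/J_y).
\end{equation}

\section{Differential graded categories}

Let $\Lmo$ be the $\infty$-category of small $k$-linear dg categories with the Morita
equivalences inverted. Its finite coproducts are disjoint unions. We regard $k$ as a dg
category with one object, and write $A^n$ for the $k$-linear path category of the
quiver $1\to2\to\dots\to n$. We use two standard facts \cite{Tab05a,Tab05b,Toe}.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} The space $\Map(B,D)$ in $\Lmo$ is the space of derived bimodules that
are perfect over $D$ at every object of $B$. In particular, a morphism $k\to D$ is the
same as an object of $\Perf(D)$. Moreover, the morphisms $B\to D$ which send all
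objects of $B$ to zero form a contractible component of $\Map(B,D)$.
\item\label{D2} Every dg category has a cofibrant replacement with the same objects.
If $B$ is cofibrant, then freely adjoining closed morphisms of degree $0$ to $B$
computes the pushout in $\Lmo$ along a coproduct of copies of the cofibration
$k\amalg k\to A^2$.
\end{enumerate}

A sequence $N\to T\to U$ in $\Lmo$ is \emph{exact} if $N\to T$ is quasi-fully faithful
and $U$ is the pushout $T\amalg_N 0$. A localizing invariant is a functor on $\Lmo$.
It preserves finite coproducts, since $B\to B\amalg D\to D$ is a split exact sequence.

\begin{exa}\label{exa:a2}
Let $c\in\Perf(A^2)$ be the cone of $1\to2$, and let $q\colon A^2\to k$ send this arrow
to the identity. Then $\Hom(1,c)\simeq0$. The objects $c$ and $1$ both have
endomorphism complex $k$, and they generate $\Perf(A^2)$. Since $q$ sends $c$ to $0$
and $1$ to $k$, this semiorthogonal decomposition gives an exact sequence
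\[
  k\overset{c}{\lra}A^2\overset{q}{\lra}k .
\]
\end{exa}

\section{Topological Fukaya categories}

Let $J$ be a paracyclic set with $n+1$ elements, and let $R=k[z]$ be graded by $|z|=1$.
The module of homogeneous maps $R(a)\to R(b)$ of degree zero is $k\cdot z^{b-a}$ if
$a\le b$, and is zero otherwise. For $i\le j\le i+n+1$ in $\widetilde J$, let $[i,j]$
be the graded matrix factorization of $z^{n+1}$ given by the periodic sequence
\[
  \cdots\lra R(i)\xrightarrow{\,z^{j-i}\,}R(j)\xrightarrow{\,z^{i+n+1-j}\,}
  R(i+n+1)\lra\cdots
\]
with $R(i)$ in position $0$. These are the objects of a dg category $F(J)$. Its
morphisms are periodic families of homogeneous maps of degree zero, with the usual
grading and differential. A morphism $f\colon J\to J'$ induces a dg functor
$F(J)\to F(J')$ by $R(a)\mapsto R(f(a))$, so that
\begin{equation}\label{eq:functorial}
  [i,j]\longmapsto[f(i),f(j)].
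\end{equation}
The next proposition is well known \cite{DK18}. We include the verification, which is
valid over any $k$.

\begin{prop}\label{prop:an}
Let $i\in\widetilde J$.
\begin{enumerate}
\item The objects $[i,i]$ and $[i,i+n+1]$ are contractible. For
$i\le j\le l\le i+n+1$, the cone of $(1,z^{l-j})\colon[i,j]\to[i,l]$ is homotopy
equivalent to $[j,l]$.
\item The dg functor $A^n\to F(J)$ given by $m\mapsto[i,i+m]$ and the morphisms in
\textup{(1)} is a Morita equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The first two objects have an identity map as a differential. In the cone,
cancelling the identity component $R(i)\to R(i)$ leaves $[j,l]$.

(2) For $1\le m\le m'\le n$, the complex $\Hom([i,i+m],[i,i+m'])$ is
$k^2\to k^2\to\cdots$, starting in degree $0$. Its differentials are alternately
$(a,b)\mapsto(a-b,b-a)$ and $(a,b)\mapsto(a+b,a+b)$. So its cohomology is $k$, spanned
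by $(1,z^{m'-m})$. If $m>m'$, the term of degree $0$ shrinks to $k\oplus0$ and the
complex is acyclic. Thus the functor is quasi-fully faithful. Every object is a shift
of some $[j,l]$ with $i\le j\le l\le i+n+1$, so the image generates by (1).
\end{proof}

The topological Fukaya category of a framed graph $\Gamma$ is the state sum
\[
  F(\Gamma)=\colim_y F(J_y)
\]
in $\Lmo$. It is unchanged by contracting an edge with distinct endpoints, and it
depends only on the framed surface modelled by $\Gamma$ \cite{DK18,DK15,LurRot}. This
is the definition of $F(S,M;k)$.

Call $\Gamma$ \emph{reduced} if no edge ends at a vertex of valency one. An edge with
two such ends models a sphere with one marked point, and an edge with exactly one such
end can be contracted. Hence every framed stable marked surface is modelled by a
reduced framed graph.

\section{Localization and Mayer--Vietoris}

Throughout this section, $\Gamma$ is a reduced framed graph and $H\colon\Lmo\to\C$ is a
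localizing $\Aff^1$-homotopy invariant.

\subsection{The localization sequence}

Let $A$ be a cofibrant replacement of $\coprod_v F(J_v)$ with the same objects. For
each edge $e$ choose $i\in\widetilde J_e$, and use the object $[i,i+1]$ to identify
$F(J_e)$ with $k$ in $\Lmo$. For $h\in e$, the map $F(J_e)\to A$ is then given by the
object
\[
  x_h=[\delta_h(i),\delta_h(i+1)].
\]
Since $\Gamma$ is reduced, the two corners next to $h$ are distinct, so
$0<\delta_h(i+1)-\delta_h(i)<|J_{v(h)}|$. By Proposition \ref{prop:an}(2),
\begin{equation}\label{eq:exc}
  \text{the unit }k\lra A(x_h,x_h)\text{ is a quasi-isomorphism.}
\end{equation}
Nothing else about $A$ or the objects $x_h$ is used in this section.

Let $T_0=\bigl(\coprod_{e\in\Gamma_1}k\bigr)\amalg A$, and denote the object of the
$e$th copy of $k$ by $e$. Let $T$ be obtained from $T_0$ by freely adjoining a closed
morphism
\[
  u_h\colon e(h)\lra x_h
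\]
of degree $0$ for every $h\in I$. There are no morphisms from objects of $A$ to the
objects $e$, so a path contains at most one $u_h$. Hence the morphism complexes of $T$
are those of $T_0$, except that
\begin{equation}\label{eq:T}
  T(e(h),b)=A(x_h,b)\,u_h\oplus A(x_{\tau h},b)\,u_{\tau h}\qquad\text{for }b\in A.
\end{equation}
Let $N$ be the full dg subcategory of $\Perf(T)$ on the objects $K_h=\cone(u_h)$,
$h\in I$.

\begin{prop}[Localization]\label{prop:loc}
There are three diagrams in $\Lmo$ in which all squares are pushouts:
\begin{equation}\label{eq:a}
\begin{tikzcd}
\coprod_I(k\amalg k)\arrow[r]\arrow[d]
  & \coprod_I A^2\arrow[r,"q"]\arrow[d,"u"] & \coprod_I k\arrow[d]\\
T_0\arrow[r] & T\arrow[r] & F(\Gamma),
\end{tikzcd}
\end{equation}
\begin{equation}\label{eq:b}
\begin{tikzcd}
\coprod_I k\arrow[r,"c"]\arrow[d]
  & \coprod_I A^2\arrow[r,"u"]\arrow[d,"q"] & T\arrow[d]\\
0\arrow[r] & \coprod_I k\arrow[r] & F(\Gamma),
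\end{tikzcd}
\end{equation}
\begin{equation}\label{eq:c}
\begin{tikzcd}
\coprod_I k\arrow[r,"K"]\arrow[d] & N\arrow[r]\arrow[d] & T\arrow[d]\\
0\arrow[r] & 0\arrow[r] & F(\Gamma).
\end{tikzcd}
\end{equation}
The outer rectangle of \eqref{eq:a} is the square \eqref{eq:sum} defining $F(\Gamma)$.
The right squares of \eqref{eq:a} and \eqref{eq:b} agree, and so do the outer
rectangles of \eqref{eq:b} and \eqref{eq:c}. In particular, $N\to T\to F(\Gamma)$ is
exact.
\end{prop}

\begin{proof}
We use the pasting law for pushouts \cite[4.4.2.1]{HTT}. Factor the fold map in
\eqref{eq:sum} through $\coprod_I A^2$. By \ref{D2} the intermediate pushout is $T$,
and we obtain \eqref{eq:a}. Pasting its right square with Example \ref{exa:a2} gives
\eqref{eq:b}. The top row of \eqref{eq:b} selects the objects $K_h$, so it factors
through $N$. Here the intermediate pushout $N\amalg_{\coprod_I k}0$ is zero by
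\ref{D1}, because a morphism out of it is a morphism out of $N$ which kills all
objects. This gives \eqref{eq:c}.
\end{proof}

\subsection{The Mayer--Vietoris theorem}

\begin{thm}[Mayer--Vietoris]\label{thm:mv}
The canonical map
\[
  \colim_y H(F(J_y))\lra H(F(\Gamma))
\]
is an equivalence.
\end{thm}

\begin{proof}
We use the two lemmas of Section \ref{sec:lemmas}. Say that a square is \emph{good} if
$H$ sends it to a pushout. Exact sequences are good, and so are squares whose two
horizontal maps are inverted by $H$. Since $H$ preserves finite coproducts, we must
show that the outer rectangle of \eqref{eq:a} is good.

In \eqref{eq:c}, the left square is good by Lemma \ref{lem:cones}, and the right square
is an exact sequence. So the outer rectangle of \eqref{eq:b} is good. The left square
of \eqref{eq:b} is an exact sequence as well. By the pasting law, the common right
square of \eqref{eq:b} and \eqref{eq:a} is good.

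Finally, give weight $1$ to the arrow of $A^2$ and to each $u_h$. Then both horizontal
maps in the left square of \eqref{eq:a} are inclusions of the part of weight $0$. By
Lemma \ref{lem:weight}, this square is good too.
\end{proof}

\begin{rem}
Some restriction on $\Gamma$ is necessary. For a single edge joining two vertices of
valency one, we have $F(\Gamma)\simeq0$, while the colimit on the left is $H(k)[1]$.
\end{rem}

\subsection{Lemmas}\label{sec:lemmas}

A \emph{weight grading} on a dg category $B$ is a decomposition
$B(x,y)=\bigoplus_{w\ge0}B_w(x,y)$ into subcomplexes, such that identities have weight
$0$ and weights add under composition. The following is standard
(cf.\ \cite[Lemma 4.1]{Tab12} and \cite{TV}).

\begin{lem}\label{lem:weight}
If $B$ has a weight grading, then $H$ inverts the inclusion $\iota\colon B_0\to B$.
\end{lem}

\begin{proof}
The projection $\pi\colon B\to B_0$ satisfies $\pi\iota=\id$. The evaluations
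$\ev_0,\ev_1\colon B[t]\to B$ are left inverses of $B\to B[t]$, so
$H(\ev_0)\simeq H(\ev_1)$. Define $\varphi\colon B\to B[t]$ by $\varphi(b)=bt^w$ for
$b$ of weight $w$. Then $\ev_0\varphi=\iota\pi$ and $\ev_1\varphi=\id$, so
$H(\iota\pi)\simeq\id$.
\end{proof}

\begin{lem}\label{lem:cones}
The functor $H$ inverts $K\colon\coprod_I k\to N$.
\end{lem}

\begin{proof}
We find a dg subcategory $N'\subset N$ such that the inclusion is a quasi-equivalence,
and $N'$ has a weight grading with $N'_0=\coprod_I k$. Lemma \ref{lem:weight} then
applies.

As a graded object, $K_h=e(h)[1]\oplus x_h$. Since $T(x_h,e(g))=0$, a morphism
$K_h\to K_g$ is a lower triangular matrix
\[
  (\lambda,a,m)=\begin{pmatrix}\lambda&0\\ m&a\end{pmatrix}
\]
with $\lambda\in T(e(h),e(g))$, $a\in A(x_h,x_g)$ and $m\in T(e(h),x_g)[-1]$.
Composition is matrix multiplication, and the differential is
\[
  d(\lambda,a,m)=\bigl(0,\ da,\ dm+u_g\lambda-(-1)^{|a|}a\,u_h\bigr).
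\]
Following the decomposition \eqref{eq:T}, consider the subcomplexes
\[
  Z=\{(0,a,a'u_h)\},\qquad W(h,g)=\{(0,0,a''u_{\tau h})\}
\]
of $N(K_h,K_g)$, where $a,a'\in A(x_h,x_g)$ and $a''\in A(x_{\tau h},x_g)$. Up to shift
and sign, $Z$ is the cone of the identity of $A(x_h,x_g)$, so it is acyclic. The
quotient $N(K_h,K_g)/Z$ has underlying graded module $T(e(h),e(g))\oplus W(h,g)$. There
are three cases.
\begin{enumerate}
\item If $g\notin\{h,\tau h\}$, then $T(e(h),e(g))=0$, and the quotient is $W(h,g)$.
\item If $g=h$, then the quotient is the direct sum of the complexes $k\cdot\id$ and
$W(h,h)$.
\item If $g=\tau h$, then $d(\lambda,0,0)=(0,0,\lambda u_{\tau h})$. So the quotient
is, up to shift, the cone of the unit $k\to A(x_g,x_g)$. It is acyclic by
\eqref{eq:exc}.
\end{enumerate}
Define $N'(K_h,K_g)$ to be $W(h,g)$, $k\cdot\id\oplus W(h,h)$ and $0$ in these
respective cases. Its inclusion into $N(K_h,K_g)$ is then a quasi-isomorphism.

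The product of two strictly lower triangular $2\times2$ matrices is zero. Hence $N'$ is
closed under composition, and we obtain a weight grading by placing the multiples of
the identities in weight $0$ and the complexes $W(h,g)$ in weight $1$.
\end{proof}

\section{Main result and examples}

We keep the invariant $H$ and put $E=H(k)$. An object $x\in\Perf(D)$ is a morphism
$k\to D$ in $\Lmo$, so it defines a class
\[
  \cl{x}\in\Hom_{\hC}(E,H(D)),
\]
and $\cl{0}=0$. By Lemma \ref{lem:weight}, applied to the grading by path length, the
classes $\cl{1},\dots,\cl{n}$ give an isomorphism $E^{\oplus n}\cong H(A^n)$. We recall
why these classes are additive.

\begin{lem}\label{lem:add}
For a closed morphism $f\colon x\to y$ of degree $0$, we have
$\cl{\cone(f)}=\cl{y}-\cl{x}$.
\end{lem}

\begin{proof}
Since $f$ defines a functor out of $A^2$, it suffices to treat the arrow $1\to2$. Write
$\cl{c}=\cl{1}\alpha+\cl{2}\beta$ with endomorphisms $\alpha,\beta$ of $E$. Applying
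$q$ gives $\alpha+\beta=0$. Applying the functor $A^2\to\Perf(k)$ with $1\mapsto0$ and
$2\mapsto k$ gives $\beta=\id$.
\end{proof}

For a finite set $J$, let $L(J)$ be the kernel of the sum map $\ZZ[J]\to\ZZ$. This is a
free abelian group, so $L(J)\otimes E$ is defined in the additive category $\hC$.

\begin{prop}\label{prop:local}
There is an isomorphism $L(J)\otimes E\cong H(F(J))$ in $\hC$ which is natural in the
paracyclic set $J$.
\end{prop}

\begin{proof}
Let $|J|=n+1$ and put $s_i=\cl{[i,i+1]}$. Proposition \ref{prop:an}(1) and Lemma
\ref{lem:add} give
\[
  \cl{[i,j]}=s_i+\dots+s_{j-1}.
\]
Taking $j=i+n+1$, we see that any $n+1$ consecutive $s_i$ sum to zero. In particular,
$s_i$ depends only on $\bar\imath$. The group $L(J)$ is generated by the $n+1$ elements
$\overline{i+1}-\bar\imath$, subject only to the relation that their sum is zero. Thus
$\bar\jmath-\bar\imath\mapsto\cl{[i,j]}$ defines a homomorphism
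$L(J)\to\Hom_{\hC}(E,H(F(J)))$, that is, a morphism $L(J)\otimes E\to H(F(J))$.

This morphism is natural by \eqref{eq:functorial}. For fixed $i$, it sends the basis
$\overline{i+m}-\bar\imath$, $1\le m\le n$, to the classes of the objects of $A^n$. So
it is an isomorphism by Proposition \ref{prop:an}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a reduced framed graph $\Gamma$ modelling the framed surface $(S,M)$. Write
$E(Y)=\Sigma^\infty Y\otimes E$ for a finite pointed space $Y$. The functor $E(-)$
preserves finite colimits.

Applying $E(-)$ to based loops gives a homomorphism
$\pi_1(Y)\to\Hom_{\hC}(E[1],E(Y))$, which factors through $\Ho_1(Y;\ZZ)$. If $Y$ is
homotopy equivalent to a wedge of circles, we obtain a natural isomorphism
$\Ho_1(Y;\ZZ)\otimes E[1]\cong E(Y)$ in $\hC$. This applies to $Y=P_y/J_y$, because
$P_y$ is contractible. For the same reason, the boundary map identifies
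$\Ho_1(P_y,J_y;\ZZ)$ with $L(J_y)$, compatibly with the maps $\delta_h$. Together with
Proposition \ref{prop:local}, this gives isomorphisms of $\Gamma$-diagrams in $\hC$
\[
  H(F(J_y))\cong L(J_y)\otimes E\cong E(P_y/J_y)[-1].
\]
Using Theorem \ref{thm:mv}, Remark \ref{rem:ho} and \eqref{eq:surface} in turn, we
conclude that
\[
  H(F(\Gamma))\simeq\colim_y H(F(J_y))\simeq\colim_y E(P_y/J_y)[-1]
  \simeq E(S/M)[-1].\qedhere
\]
\end{proof}

Corollary \ref{cor:hp} follows, since $\HP_*(k)$ is $k$ in even degrees and zero in odd
degrees, and $\Ho_0(S,M;k)=0$.

\begin{rem}
The equivalence of Theorem \ref{thm:mv} is canonical. The last step takes place in
$\hC$. It yields the equivalence asserted in Theorem \ref{thm:main}, but does not keep
track of the coherent action of the framed mapping class group, about which that theorem
makes no claim.
\end{rem}

\begin{exa}
Let $\Gamma$ have one vertex and one loop, with winding number $0$. It models a sphere
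with two marked points. Here $A\simeq k$, and $T$ is Morita equivalent to the Kronecker
quiver, hence to $\Perf(\mathbb P^1_k)$. The two cones are the structure sheaves of the
points $0$ and $\infty$. The category $N'$ of Lemma \ref{lem:cones} consists of two
copies of $k[\epsilon]/(\epsilon^2)$ with $|\epsilon|=1$, and the quotient $F(\Gamma)$
is $k[t,t^{-1}]$. Since $S/M\simeq S^1\vee S^2$, the theorem reads
\[
  H(k[t,t^{-1}])\simeq E\oplus E[1].
\]
In this case our argument is the classical proof of the fundamental theorem by means of
the projective line (cf.\ also \cite{Tab12}).
\end{exa}

\end{document}
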